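\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA1}{Theorem A.1}
\newtheorem*{thmA2}{Theorem A.2}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\tH}{\widetilde{\operatorname{H}}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Monlt}{\operatorname{Mon}^2_{\operatorname{lt}}}
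\newcommand{\PT}{\mathsf{PT}^2_{\operatorname{lt}}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sfW}{\mathsf{W}}

\title[Monodromy for arbitrary polarisations]{Locally trivial monodromy of moduli spaces of sheaves on K3 surfaces for arbitrary polarisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the locally trivial monodromy group of the moduli spaces of semistable sheaves on a projective K3 surface for every Mukai vector and every polarisation, and more generally for every Bridgeland stability condition in the distinguished component. This removes the genericity hypothesis from a theorem of Onorati, Perego and Rapagnetta. The answer is governed by the lattice spanned by the Jordan--H\"older factors, which also classifies the locally trivial deformation types. The main tool is a formula for the parallel transport operators of a primitive symplectic variety in terms of those of a $\QQ$-factorial terminalisation.
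\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The global Torelli theorem of Bakker and Lehn \cite{BL22} reduces the bimeromorphic classification of primitive symplectic varieties to Hodge theory. To apply it to a variety $X$ one has to know the \emph{locally trivial monodromy group} $\Monlt(X)$, formed by the isometries of $\oH^2(X,\ZZ)$ that arise by parallel transport in locally trivial families.

Let $S$ be a projective K3 surface, $v$ a Mukai vector with $v^2>0$, and $H$ a polarisation. If $H$ is $v$-generic, the moduli space $M_v(S,H)$ has second cohomology $v^\perp$, and its locally trivial monodromy group is the group $\sfW(v^\perp)$ of orientation preserving isometries acting as $\pm\id$ on the discriminant group. This is due to Markman \cite{Mar10} for primitive $v$, and to Onorati, Perego and Rapagnetta \cite[Theorem~A.1]{OPR} for non-primitive $v$. Buelli \cite{Bue25} has since treated Abelian surfaces, and Denisi and Onorati \cite{DO26} have studied the automorphisms acting trivially on the second cohomology. In all these works the polarisation is generic.

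Here we remove this hypothesis. Let $\sigma$ be either an arbitrary polarisation or an arbitrary stability condition in Bridgeland's component $\Stab^\dagger(S)$, and let $M_v(\sigma)$ be the moduli space of $\sigma$-semistable objects of class $v$. We call $(S,v,\sigma)$ a \emph{stable triple} if $v^2>0$ and $M_v(\sigma)$ contains a stable object. We then let
\[ L=L_\sigma(v)\subset\tH(S,\ZZ) \]
be the smallest primitive sublattice of the Mukai lattice containing the classes of all Jordan--H\"older factors of all $\sigma$-semistable objects of class $v$. Both the condition and the lattice are purely numerical (Proposition~\ref{prop:stable} and Lemma~\ref{lem:Lnum}). Put
\[ \sfW(L,v)=\{g\in\Or^+(L^\perp)\mid g\text{ extends to }\tilde g\in\Or(\tH(S,\ZZ))\text{ with }\tilde g(v)=\pm v\}. \]
Equivalently, $g$ acts on the discriminant group $A_{L^\perp}\cong A_L$ like an element of the finite group of isometries of $L$ sending $v$ to $\pm v$.

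\begin{thmA1}[Proposition~\ref{prop:H2} and Theorem~\ref{thm:main}]
Let $(S,v,\sigma)$ be a stable triple. There is a Hodge isometry $\oH^2(M_v(\sigma),\ZZ)\cong L^\perp$, under which
\[ \Monlt(M_v(\sigma))=\sfW(L,v). \]
\end{thmA1}

For generic $\sigma$ the lattice $L$ has rank one, and this is the result of \cite{Mar10,OPR}, which we use in the proof. The next statement covers all remaining moduli spaces.

\begin{thmA2}[Propositions~\ref{prop:reduction} and~\ref{prop:sym}]
Let $v$ and $\sigma$ be arbitrary, and let $X$ be a positive-dimensional irreducible component of $M_v(\sigma)_{\operatorname{red}}$. Let $u$ be the class of the sum of the non-rigid stable summands of a general point of $X$. Then one of the following holds.
\begin{enumerate}
\item The triple $(S,u,\sigma)$ is stable and $X\cong M_u(\sigma)$. Hence $\Monlt(X)=\sfW(L_\sigma(u),u)$.
\item $u^2=0$ and $X\cong\Sym^n\bar S$, where $\bar S$ is obtained from a projective K3 surface $S'$ by contracting $(-2)$-curves. Then $\oH^2(X,\ZZ)=\oH^2(\bar S,\ZZ)$, and $\Monlt(X)$ consists of the orientation preserving isometries that extend to $\oH^2(S',\ZZ)$.
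\end{enumerate}
\end{thmA2}

Several features of the generic case disappear. The monodromy group need not be normal in the orthogonal group, its index need not be a power of $2$, and it need not agree with the monodromy group of the most singular locus. All three phenomena occur for sheaves of rank two (Example~\ref{ex:rank2}).

We determine all parallel transport operators between these moduli spaces, so we also obtain their deformation types. Let $\widetilde\Lambda$ be the even unimodular lattice of signature $(4,20)$. Consider a primitive sublattice $L\subset\widetilde\Lambda$ of signature $(1,\operatorname{rk}L-1)$ and a vector $v\in L$ with $v^2>0$. We call $(L,v)$ \emph{admissible} if
\begin{itemize}
\item there is no $f\in L$ with $f^2=0$ and $(f,v)=1$, and
\item $L\otimes\QQ$ is spanned by $v$ and the $a\in L$ with $a^2\geq-2$ and $0\leq(a,v)\leq v^2/2$.
\end{itemize}

\begin{thmB}[Section~\ref{sec:classes}]
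The assignment $M_v(\sigma)\mapsto(L_\sigma(v),v)$ is a bijection between the locally trivial deformation classes of moduli spaces of stable triples and the $\Or(\widetilde\Lambda)$-orbits of admissible pairs. These classes contain every contraction of every primitive symplectic variety that is locally trivially deformation equivalent to some $M_v(S,H)$ with $v$ non-primitive, $v^2>0$ and $H$ generic.
\end{thmB}

These results rest on a general statement about symplectic varieties.

\begin{thmC}[Section~\ref{sec:contraction}]
Let $X_1$ and $X_2$ be primitive symplectic varieties, with $\QQ$-factorial terminalisations $\pi_i\colon Y_i\to X_i$. Assume that $b_2(Y_1)\geq5$. An isomorphism $g\colon\oH^2(X_1,\ZZ)_{\operatorname{tf}}\to\oH^2(X_2,\ZZ)_{\operatorname{tf}}$ is a locally trivial parallel transport operator if and only if there is a locally trivial parallel transport operator $G$ from $Y_1$ to $Y_2$ with $G\circ\pi_1^*=\pi_2^*\circ g$.
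\end{thmC}

For smooth $Y_i$ and $b_2(X_i)\geq5$ this comparison goes back to Bakker and Lehn \cite[Section~5]{BL21}, who also related contractions of manifolds of $\mathrm{K3}^{[n]}$-type to wall-crossing. Onorati \cite{Ono22} applied it to O'Grady's singular tenfolds. We need singular $Y_i$, and we need $b_2(X_i)\in\{3,4\}$, where the Torelli theorem of \cite{BL22} does not apply to $X_i$. When $b_2(X_i)=3$, and only then, we use the transcendental base-point-free theorem from the recent preprint \cite{HX26} of Hacon and Xie. This case does not occur in Theorem~A.1 when $\sigma$ is a polarisation, since $L$ then has rank at most $20$.

\subsection*{Outline of the proof}
For Theorem~C we consider the marked varieties whose terminalisation lies in a fixed connected component of the marked moduli space. They form a union of connected components, and we must show that there is only one. Distinct components have disjoint period images. On the other hand, we show that each period image is dense, by constructing the relevant contraction at its limit points.

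For a stable triple, a generic perturbation $\tau$ of $\sigma$ gives a contraction $M_v(\tau)\to M_v(\sigma)$, and the main point is to identify the contracted lattice with $L\cap v^\perp$. We show that descent of a determinant line bundle can be tested on the strata of codimension two, where it is decided by the McKay correspondence. Theorem~C and \cite{OPR} then give the monodromy group, with one extra step in O'Grady's case.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} collects the known results we use. Section~\ref{sec:contraction} proves Theorem~C. Section~\ref{sec:moduli} describes the moduli spaces for non-generic $\sigma$ and their second cohomology. Section~\ref{sec:main} contains the proofs of the main results and some examples.

\section{Preliminaries}\label{sec:prelim}

In this section we fix the notation and state the results from the literature that we need, first on symplectic varieties and then on moduli spaces.

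\subsection{Singular symplectic varieties}

Primitive symplectic varieties are understood as in \cite{BL22}; in particular they are compact and K\"ahler. We write $\oH^2(X)$ for $\oH^2(X,\ZZ)$ modulo torsion. It carries the Beauville--Bogomolov--Fujiki form, of signature $(3,b_2(X)-3)$, which we consider up to a positive scalar. We use this form to regard classes of curves as rational $(1,1)$-classes. The real and imaginary parts of a symplectic form, followed by a K\"ahler class, orient the positive three-spaces, and $\Or^+$ denotes the group of isometries preserving this orientation.

A \emph{contraction} is a bimeromorphic morphism $\pi\colon Y\to X$ from a primitive symplectic variety onto a normal K\"ahler space; then $X$ is primitive symplectic as well. We let $N_\pi$ be the orthogonal complement of $\pi^*\oH^2(X)$ in $\oH^2(Y)$. The contraction is a \emph{terminalisation} if $Y$ is terminal and $\QQ$-factorial, in the sense that every reflexive sheaf of rank one is $\QQ$-Cartier. Every primitive symplectic variety has a terminalisation, obtained by running the relative minimal model program from a projective resolution (\cite{DHP24,Fuj22}, see also \cite{CH24}).

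\begin{thm}[{\cite[Theorem~1.2, Lemmas~5.20 and~5.21, Proposition~5.22]{BL22}}]\label{thm:BLlocal}\leavevmode
\begin{enumerate}
\item A primitive symplectic variety with a rational $(1,1)$-class of positive square is projective. Being $\QQ$-factorial and terminal is invariant under locally trivial deformations.
\item For a contraction $\pi\colon Y\to X$, the map $\pi^*$ is injective and respects the forms and the orientations. The lattice $N_\pi$ is negative definite and is spanned over $\QQ$ by the contracted curves.
\item The contraction $\pi$ extends to a family of contractions $\mathcal Y\to\mathcal X$, where $\mathcal X$ is the universal locally trivial deformation of $X$ and $\mathcal Y$ is a locally trivial deformation of $Y$ over the same base.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:primitive}
For a contraction $\pi\colon Y\to X$, the map $\pi^*\colon\oH^2(X,\ZZ)\to\oH^2(Y,\ZZ)$ is injective with torsion free cokernel. In particular $\pi^*\oH^2(X)=N_\pi^\perp$.
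\end{lemma}
\begin{proof}
By \cite[Theorem~1.1]{Tak03}, a resolution of a klt space does not change its fundamental group. So the preimage in $Y$ of a contractible open subset of $X$ is simply connected. Hence $R^1\pi_*\ZZ=0$ and $R^2\pi_*\ZZ$ is torsion free, and the Leray spectral sequence gives the claim.
\end{proof}

\begin{lemma}\label{lem:nocurves}
Let $X$ be a primitive symplectic variety without nonzero rational $(1,1)$-classes. Every bimeromorphic map from a normal compact variety $Y$ to $X$ is a morphism.
\end{lemma}
\begin{proof}
Being K\"ahler, $X$ contains no curve. By Hironaka's Chow lemma, a positive-dimensional fibre of a proper bimeromorphic morphism contains a curve. The fibres of the projection from the graph to $Y$ embed in $X$, so they are finite, and the projection is an isomorphism.
\end{proof}

The following is the special case of \cite[Theorem~1.4]{HX26} in which the canonical class and the boundary vanish.

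\begin{thm}[Hacon--Xie]\label{thm:HX}
A nef and big real $(1,1)$-class on a primitive symplectic variety is the pullback of a K\"ahler class under a contraction.
\end{thm}

\subsection{Locally trivial monodromy operators}

We write $\PT(X_1,X_2)$ for the set of parallel transport operators $\oH^2(X_1)\to\oH^2(X_2)$ in locally trivial families of primitive symplectic varieties, so that $\Monlt(X)=\PT(X,X)$. These operators preserve the orientations. Two marked varieties $(X_i,\mu_i\colon\oH^2(X_i)\to\Lambda)$ lie in the same connected component of the marked moduli space $\fM_\Lambda$ exactly when $\mu_2^{-1}\mu_1\in\PT(X_1,X_2)$.

The period domain $\Omega_\Lambda$ is the connected manifold of oriented positive planes in $\Lambda_\RR$. The period map $\fM_\Lambda\to\Omega_\Lambda$ is a local isomorphism \cite[Proposition~5.5]{BL22}. Rational planes are dense in $\Omega_\Lambda$, and a variety with such a period is projective by Theorem~\ref{thm:BLlocal}(1).

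\begin{thm}\label{thm:terminal}
Let $Y$ be a $\QQ$-factorial terminal primitive symplectic variety with $b_2(Y)\geq5$.
\begin{enumerate}
\item On a connected component of the marked moduli space containing $Y$, the period map is surjective, and varieties with the same period are bimeromorphic \cite[Theorem~1.1]{BL22}.
\item If $Y$ is projective, a birational map to another projective $\QQ$-factorial terminal primitive symplectic variety $Y'$ induces an element of $\PT(Y,Y')$ \cite[Theorem~6.16]{BL22}.
\item If $Y$ is projective, the reflections in prime exceptional divisors are Hodge isometries in $\Monlt(Y)$. The group they generate moves every rational class of the positive cone into the closed movable cone \cite[Sections~3 and~5]{LMP24}.
\end{enumerate}
\end{thm}

\subsection{Moduli spaces on K3 surfaces}\label{sec:K3}

Let $S$ be a projective K3 surface. The central charge $Z$ of $\sigma\in\Stab^\dagger(S)$ is the pairing with a complex algebraic vector whose real and imaginary parts span a positive plane orthogonal to no algebraic $(-2)$-class. Up to complex conjugation, every such vector occurs \cite[Theorem~1.1]{Bri08}. The stack of $\sigma$-semistable objects of class $v$ and fixed phase has a proper good moduli space $M_v(\sigma)$, whose points are the polystable objects \cite{Tod08,AHH23}.

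Given $v$, we rotate $\sigma$ so that $Z(v)\in\RR_{>0}$. We let $\cA$ be the abelian category of semistable objects of phase $0$; it has finite length, and its simple objects are the stable ones. Put
\[ P_\sigma=\{a\in\tH_{\operatorname{alg}}(S,\ZZ)\mid Z(a)\in\RR\},\qquad R^+=\{a\in P_\sigma\mid a^2\geq-2,\ Z(a)>0\}. \]
The class of a stable object of $\cA$ lies in $R^+$, and every nonzero $a\in P_\sigma$ with $a^2\geq-2$ lies in $\pm R^+$. Since $\ker Z$ is a negative definite hyperplane in $P_\sigma\otimes\RR$, we have
\begin{equation}\label{eq:hodge}
(a,b)^2\geq a^2b^2\quad\text{for }a,b\in P_\sigma\text{ with }a^2,b^2\geq0,
\end{equation}
with equality only if $a$ and $b$ are proportional. For non-isomorphic stable $E,E'\in\cA$ we have $(v(E),v(E'))=\dim\Ext^1(E,E')\geq0$. So a \emph{rigid} stable object, that is one with $v(E)^2=-2$, is determined by its class, and
\begin{equation}\label{eq:nef}
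(v(E),v(F))\geq0\quad\text{for all non-rigid stable }E\in\cA\text{ and all }F\in\cA.
\end{equation}

Gieseker stability is a special case. Let $H$ be any polarisation and $v=(r,\xi,s)$ a Mukai vector. If $r=0$ and $\xi=0$, the moduli space is $\Sym^sS$. Otherwise we may assume $\xi\cdot H>0$, after tensoring by a power of $H$. For $t\gg0$, the semistable objects of class $v$ for the stability condition $\sigma$ with central charge $(e^{itH},-)$ are exactly the Gieseker $H$-semistable sheaves (\cite[Proposition~14.2]{Bri08}, \cite[Section~6]{Tod08}). Taking $t^2$ irrational, we get
\begin{equation}\label{eq:gieseker}
P_\sigma=\{(r',\xi',s')\in\tH_{\operatorname{alg}}(S,\ZZ)\mid(r',\xi'\cdot H,s')\in\QQ\cdot(r,\xi\cdot H,s)\}.
\end{equation}
From now on we therefore work with $\sigma\in\Stab^\dagger(S)$.

\begin{thm}[\cite{BM14a,BM14b,KLS06,PR23,MZ16,Sac23}]\label{thm:generic}
Let $v=mw$ be an algebraic class, with $m\geq1$ and $w$ primitive of square $2k\geq-2$, and let $\tau\in\Stab^\dagger(S)$ be $v$-generic. Then $M_v(\tau)\neq\emptyset$. Moreover:
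\begin{enumerate}
\item If $k=0$, stable objects exist only for $m=1$. In that case $M_v(\tau)$ is a projective K3 surface, and its twisted universal family induces a derived equivalence.
\item If $k>0$, then $M_v(\tau)$ is a projective irreducible symplectic variety of dimension $v^2+2$. It is locally trivially deformation equivalent to the moduli spaces of sheaves with the same $(m,k)$ and generic polarisation. It is factorial and terminal unless $(m,k)=(2,1)$, in which case it has a symplectic resolution of $\mathrm{OG10}$-type.
\end{enumerate}
\end{thm}

If $\tau$ is $v$-generic and close enough to $\sigma$, then $\tau$-semistable objects of class $v$ are $\sigma$-semistable, and $\sigma$-stable ones are $\tau$-stable. We call such a $\tau$ a \emph{generic perturbation} of $\sigma$. It gives a morphism $M_v(\tau)\to M_v(\sigma)$ which is an isomorphism over the stable locus. In particular, every element of $R^+$ is the class of an object of $\cA$.

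Suppose that $k>0$, and let $\lambda_w\colon w^\perp\to\oH^2(M_w(\tau))$ be Mukai's Hodge isometry. The map $i\colon E\mapsto E^{\oplus m}$ identifies $M_w(\tau)$ with the most singular locus of $M_v(\tau)$. The map $\frac1m i^*$ is an integral Hodge isometry: this is proved in \cite[Section~1.4]{OPR} for sheaves, using \cite{PR24}, and it is preserved by locally trivial deformations. So we have a Hodge isometry
\begin{equation}\label{eq:lambda}
\lambda_v\colon v^\perp\longrightarrow\oH^2(M_v(\tau)),\qquad i^*\circ\lambda_v=m\lambda_w.
\end{equation}
For algebraic $a\in v^\perp$, let $\cL_a$ be the determinant line bundle. It is multiplicative on direct sums, so $c_1(\cL_a)=\lambda_v(a)$. We use $\lambda_v$ to identify $\oH^2(M_v(\tau))$ with $v^\perp$.

\subsection{Local structure}\label{sec:local}

Let $F=\bigoplus E_i^{\oplus n_i}\in\cA$, with the $E_i$ stable and pairwise non-isomorphic, and put $v_i=v(E_i)$. Let $Q$ be a quiver with $g_i=v_i^2/2+1$ loops at the vertex $i$ and $(v_i,v_j)$ arrows joining $i\neq j$. For a dimension vector $\beta$ put $v(\beta)=\sum\beta_iv_i$ and $p(\beta)=v(\beta)^2/2+1$. Let $\mu$ be the moment map for the action of $G=\prod\operatorname{GL}_{n_i}$ on the representations of dimension $n=(n_i)$ of the double of $Q$.

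\'Etale locally around $[F]$, the morphism from the moduli stack to the moduli space is
\[ [\mu^{-1}(0)/G]\longrightarrow\mu^{-1}(0)/\!\!/G \]
around the origin. Stable objects correspond to simple representations, and semistability for a small perturbation of $\sigma$ corresponds to King semistability for some parameter $\theta$ \cite{AS18,AS23,Dav21}. The moduli space has a finite stratification by the classes and multiplicities of the stable summands, and the stratum of $F$ has dimension $2\sum g_i$.

The vector $n$ lies in the \emph{fundamental region} if $Q$ is connected and $(v(n),v_i)\geq0$ for all $i$. If moreover $p(n)=1$, then $Q$ is extended Dynkin and $n$ is a multiple of the minimal imaginary root $\delta$.

\begin{thm}[Crawley-Boevey]\label{thm:CB}\leavevmode
\begin{enumerate}
\item The reduced scheme underlying $\mu^{-1}(0)/\!\!/G$ is normal \cite[Theorem~1.1]{CB03}.
\item Suppose that $\mu^{-1}(0)$ contains a simple representation. Then it is a reduced and irreducible complete intersection. We have $p(n)>\sum p(\beta^{(j)})$ whenever $n$ is a sum of at least two positive roots $\beta^{(j)}$, and $n$ is a coordinate vector or lies in the fundamental region \cite[Theorem~1.2, Lemma~7.2]{CB01}. The preimage in $\mu^{-1}(0)$ of a stratum of codimension $2c$ has codimension at least $c$ \cite[Corollary~6.4]{CB03}.
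\item Suppose that $n$ lies in the fundamental region and $\mu^{-1}(0)$ contains no simple representation. Then $p(n)=1$, or the vertices split into two sets $J$ and $K$, joined by a single arrow between $j\in J$ and $k\in K$, in one of the following ways \cite[Theorem~8.1]{CB01}:
\begin{enumerate}
\item $n_j=n_k=1$;
\item $n_j=1$, the quiver $Q|_K$ is extended Dynkin with $\delta_k=1$, and $n|_K$ is a multiple of $\delta$.
\end{enumerate}
\end{enumerate}
\end{thm}

\section{Monodromy of a contraction}\label{sec:contraction}

This section is devoted to the proof of Theorem~C. Put $\Gamma=\oH^2(Y_1)$ and $\Lambda=\oH^2(X_1)$. We view $\Lambda$ as a primitive sublattice of $\Gamma$ by Lemma~\ref{lem:primitive}, and we let $N$ be its orthogonal complement. Let $\fM\subset\fM_\Gamma$ be the connected component of $(Y_1,\id)$.

Let $(X,\mu)\in\fM_\Lambda$ and let $\pi\colon Y\to X$ be a terminalisation. A marking $\eta$ of $Y$ is \emph{compatible} if $(Y,\eta)\in\fM$ and $\eta\circ\pi^*=\mu$. We let $\fN\subset\fM_\Lambda$ be the set of marked varieties having a terminalisation with a compatible marking. It contains $(X_1,\id)$, and all its points induce the same orientation on $\Lambda$.

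\subsection{Lifting parallel transport operators}

\begin{lemma}\label{lem:clopen}
The set $\fN$ is open and closed in $\fM_\Lambda$. Every terminalisation of a point of $\fN$ has a compatible marking.
\end{lemma}
\begin{proof}
Openness follows from Theorem~\ref{thm:BLlocal}. Let $(X,\mu)$ lie in the closure of $\fN$ and let $Y\to X$ be any terminalisation. Extend it to a family of terminalisations $Y_b\to X_b$ over a contractible neighbourhood $B$ of $(X,\mu)$. The nonempty open set $B\cap\fN$ contains a point $b$ whose period is a rational plane. Let $(Y',\eta')$ be a compatibly marked terminalisation of $X_b$. Both $Y_b$ and $Y'$ are projective. By Theorem~\ref{thm:terminal}(2), the birational map between them over $X_b$ induces $\phi\in\PT(Y_b,Y')$, and $\phi$ commutes with the pullbacks from $X_b$. Transporting $\eta'\circ\phi$ over $B$ gives a compatible marking of $Y$.
\end{proof}

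\begin{lemma}\label{lem:disjoint}
Distinct connected components of $\fN$ have disjoint images in $\Omega_\Lambda$.
\end{lemma}
\begin{proof}
The images are open, so it suffices to show that $\fN$ has at most one point over a very general $p\in\Omega_\Lambda$. For such $p$ we have $\Lambda\cap p^\perp=0$, and the only isometries of $\Lambda$ fixing $p$ are $\pm\id$. Let $(X,\mu),(X',\mu')\in\fN$ have period $p$. Their terminalisations are bimeromorphic by Theorem~\ref{thm:terminal}(1). By Lemma~\ref{lem:nocurves} there is an isomorphism $f\colon X'\to X$. The isometry $\mu'f^*\mu^{-1}$ fixes $p$ and preserves the orientation. As $-\id$ reverses the orientation, $\mu'f^*\mu^{-1}=\id$.
\end{proof}

\subsection{Contractions at limit points}

Fix a connected component $\fN^0$ of $\fN$, and let $U\subset\Omega_\Lambda$ be its period image.

\begin{lemma}\label{lem:limit}
Let $(Y,\eta)\in\fM$ have period $p\in\overline U$, and let $\rho\colon Y\to X'$ be a contraction. Suppose that $X'$ has a K\"ahler class $\omega$ such that $\alpha=\eta\rho^*\omega$ lies in $\Lambda_\RR$ and $\Lambda\cap p^\perp\cap\alpha^\perp=0$. Then $\eta(N_\rho)=N$ and $(X',\eta\rho^*)\in\fN^0$. In particular $p\in U$.
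\end{lemma}
\begin{proof}
We suppress $\eta$. The space of rational $(1,1)$-classes on $Y$ is $N_\QQ\oplus(\Lambda\cap p^\perp)_\QQ$, and $N_\rho$ is orthogonal to $\alpha$. Hence $N_\rho\subset N$.

For the converse, deform $Y$ locally trivially over a small ball $B\subset\Omega_\Lambda$ around $p$, and choose a very general $s\in B\cap U$. There is a point $X_s$ of $\fN^0$ with period $s$, and $Y_s$ is bimeromorphic to $X_s$ by Theorem~\ref{thm:terminal}(1). By Lemma~\ref{lem:nocurves} we get a contraction $f\colon Y_s\to X_s$. The lattice $N_f$ is contained in $\NS(Y_s)=N$ and has the same rank. So $N_\QQ$ is spanned by classes of curves $C\subset Y_s$.

The family over $B$ has a simultaneous resolution \cite[Lemma~4.9]{BL22}, which is a smooth family of compact K\"ahler manifolds. Its relative cycle space has countably many components, each proper over $B$ (see \cite[Section~5]{DP04}). As $s$ is very general, every component meeting the fibre over $s$ surjects onto $B$. Choose a curve in the resolution of $Y_s$ that maps onto $C$, specialise it to $p$ and push it down. We obtain an effective cycle on $Y$ whose class is a positive multiple of $[C]$. This cycle has degree zero with respect to $\rho^*\omega$, so $\rho$ contracts it. Therefore $N_\rho=N$.

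By Lemma~\ref{lem:primitive}, $(X',\eta\rho^*)$ is a point of $\fN$. The period image of its component is an open set containing $p$, so it meets $U$. By Lemma~\ref{lem:disjoint} this component is $\fN^0$.
\end{proof}

Let $I$ be the manifold of pairs $(p,\alpha)\in\Omega_\Lambda\times\Lambda_\RR$ such that $\alpha\perp p$, $\alpha^2>0$, and $p\oplus\RR\alpha$ is positively oriented.

\begin{lemma}\label{lem:models}
Let $(p,\alpha)\in I$, and suppose that either
\begin{enumerate}
\item $\alpha$ is rational, or
\item $\Lambda\cap p^\perp=0$.
\end{enumerate}
Then there are $(Y,\eta)\in\fM$ with period $p$, a contraction $\rho\colon Y\to X'$ and a K\"ahler class $\omega$ on $X'$ with $\eta\rho^*\omega=\alpha$.
\end{lemma}
\begin{proof}
Choose $(Y,\eta)\in\fM$ with period $p$. The class $\beta=\eta^{-1}(\alpha)$ lies in the positive cone, by the condition on the orientation.

In case (1), $Y$ is projective. By Theorem~\ref{thm:terminal}(3) we can change $\eta$, keeping the period and the component, so that the big class $\beta$ lies in the closed movable cone. By \cite{BCHM}, a finite sequence of flops makes $\beta$ nef, and by Theorem~\ref{thm:terminal}(2) we remain in $\fM$. The base-point-free theorem then gives $\rho$.

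In case (2), every curve on $Y$ has class in $\eta^{-1}(N_\QQ)$, so $\beta$ has degree zero on it. Let $\kappa$ be a K\"ahler class, and let $t_0$ be the infimum of the $t\geq0$ for which $\beta+t\kappa$ is K\"ahler. The class $\beta+t_0\kappa$ is nef and has positive square. It is therefore big, by the Fujiki relation and \cite{DP04}. By Theorem~\ref{thm:HX} it equals $\rho^*\omega$ for a contraction $\rho$ and a K\"ahler class $\omega$. If $t_0>0$, it is positive on every curve, so $\rho$ is an isomorphism and $\beta+t_0\kappa$ is K\"ahler. This contradicts the openness of the K\"ahler cone. Hence $t_0=0$.
\end{proof}

\subsection{Connectedness}

\begin{prop}\label{prop:connected}
The set $U$ is dense in $\Omega_\Lambda$, and $\fN$ is connected.
\end{prop}
\begin{proof}
The second assertion follows from the first and Lemma~\ref{lem:disjoint}.

Suppose that $\Lambda$ has rank $3$. Let $p\in\overline U$ and choose $(p,\alpha)\in I$. Then $p^\perp\cap\Lambda_\RR=\RR\alpha$. So, after rescaling $\alpha$, one of the two cases of Lemma~\ref{lem:models} applies, and $\Lambda\cap p^\perp\cap\alpha^\perp=0$. By Lemma~\ref{lem:limit}, $p\in U$. Thus $U$ is open and closed, and $U=\Omega_\Lambda$.

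Suppose that $\Lambda$ has rank at least $4$. The projections $a\colon I\to\Omega_\Lambda$ and $b\colon I\to\Lambda_\RR$ are open maps. For $\alpha^2>0$, the fibre $b^{-1}(\alpha)$ is a connected complex submanifold $D_\alpha\subset\Omega_\Lambda$ of positive dimension. If $\alpha$ is rational, the set
\[ D_\alpha^\circ=\{p\in D_\alpha\mid\Lambda\cap p^\perp\cap\alpha^\perp=0\} \]
is the complement of countably many proper analytic subsets, so it is connected and dense in $D_\alpha$. By Lemmas~\ref{lem:limit} and~\ref{lem:models}(1), $U\cap D_\alpha^\circ$ is open and closed in $D_\alpha^\circ$. Hence, for rational $\alpha$, the set $U\cap D_\alpha$ is empty or dense in $D_\alpha$.

Put $A=b(a^{-1}(U))$. Every nonempty open subset of $b^{-1}(A)$ meets a fibre over a rational point of $A$, and hence meets $a^{-1}(U)$. So $a^{-1}(U)$ is dense in $b^{-1}(A)$. Since $a$ and $b$ are open, taking closures gives
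\[ a^{-1}(\overline U)=b^{-1}(\overline A). \]
Fix $(p,\alpha)\in I$ with $p\in U$, and let $\mathsf G$ be the identity component of $\Or(\Lambda_\RR)$. The nonempty set
\[ T=\{g\in\mathsf G\mid gp\in\overline U\}=\{g\in\mathsf G\mid g\alpha\in\overline A\} \]
is invariant under right multiplication by the stabilisers of $p$ and of $\alpha$. These two subgroups generate $\mathsf G$. Indeed, take an orthogonal basis $e_1,e_2,\alpha,f_1,\dots,f_l$ of $\Lambda_\RR$, with $e_1,e_2$ spanning $p$. The Lie algebra of the first stabiliser contains the $\alpha\wedge f_j$, and that of the second contains the $e_i\wedge f_j$. As $l\geq1$, these elements generate $\mathfrak{so}(\Lambda_\RR)$. Thus $T=\mathsf G$, and $\overline U=\Omega_\Lambda$ because $\mathsf G$ acts transitively.
\end{proof}

\begin{proof}[Proof of Theorem~C]
If $g\in\PT(X_1,X_2)$, then $(X_2,g^{-1})$ lies in the component of $(X_1,\id)$. By Lemma~\ref{lem:clopen}, $Y_2$ has a compatible marking $\eta$, and we take $G=\eta^{-1}$. Conversely, if $G$ exists, then $(X_2,g^{-1})\in\fN$. By Proposition~\ref{prop:connected} it lies in the component of $(X_1,\id)$, so $g\in\PT(X_1,X_2)$.
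\end{proof}

\section{Moduli spaces for non-generic stability conditions}\label{sec:moduli}

The aim of this section is to present every moduli space as a contraction of a generic one, and to compute the contracted lattice. We use the notation of Sections~\ref{sec:K3} and~\ref{sec:local}.

\subsection{Stable triples}

\begin{lemma}\label{lem:local}
Let $F\in\cA$ be polystable of class $u$, with $u^2>0$. Suppose that $(u,v_i)\geq0$ for the classes $v_i$ of all its stable summands. If $[F]$ is not in the closure of the stable locus, then $F$ has a direct summand whose class $f$ satisfies $f^2=0$ and $(u,f)=1$.
\end{lemma}
\begin{proof}
If the quiver of $F$ were disconnected, we could write $u=u'+u''$ with $u',u''$ nonzero and orthogonal, and with $u'^2=(u,u')\geq0$ and $u''^2\geq0$. By \eqref{eq:hodge} they would be proportional, giving $u^2=0$. So $n$ lies in the fundamental region, and $p(n)>1$. We apply Theorem~\ref{thm:CB}(3), which is allowed by Theorem~\ref{thm:CB}(2).

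In case (a) we have $u=u'+u''$ with $(u',u'')=1$. The even number $u'^2=(u,u')-1$ is non-negative, and so is $u''^2$. By \eqref{eq:hodge} one of them vanishes, and we let $f$ be the corresponding class. In case (b) we take $f=v(\delta)$.
\end{proof}

\begin{lemma}\label{lem:FM}
Let $f\in R^+$ be isotropic, and let $E\in\cA$ be a non-rigid stable object with $(v(E),f)=1$. Then $E$ is a Jordan--H\"older factor of an object of $\cA$ of class $f$.
\end{lemma}
\begin{proof}
The class $f$ is primitive. For a generic perturbation $\tau$, the K3 surface $S'=M_f(\tau)$ parametrises objects $F_y\in\cA$. Suppose that $E$ is a Jordan--H\"older factor of none of them. Then there are no nonzero morphisms between $E$ and $F_y$ in either direction. By Serre duality and Riemann--Roch, $\Ext^\bullet(F_y,E)$ is one-dimensional and concentrated in degree $1$, for all $y$. So the Fourier--Mukai transform of $E$ is a shifted twisted line bundle on $S'$. This gives $\Ext^1(E,E)=\oH^1(S',\mathcal O_{S'})=0$, a contradiction.
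\end{proof}

The criterion below is that of Bayer and Macr\`i \cite[Theorem~5.7]{BM14b} when $\sigma$ is a general point of a wall. Normality and irreducibility away from totally semistable walls are due to Arbarello and Sacc\`a \cite{AS23}. We include the argument in the form we need.

\begin{prop}\label{prop:stable}
Let $v\in R^+$ with $v^2>0$. The triple $(S,v,\sigma)$ is stable if and only if
\begin{enumerate}
\item $(v,a)\geq0$ for all $a\in R^+$, and
\item there is no isotropic $f\in P_\sigma$ with $(v,f)=1$.
\end{enumerate}
In this case $M_v(\sigma)$ is a projective primitive symplectic variety, and $\pi\colon M_v(\tau)\to M_v(\sigma)$ is a contraction for every generic perturbation $\tau$. If $Z=(x+i\ell,-)$ with $x,\ell$ real, then a nonzero multiple of $\ell$ is the pullback of an ample class.
\end{prop}
\begin{proof}
Let $E$ be stable of class $v$. Then (1) follows from \eqref{eq:nef}. A class $f$ as in (2) lies in $R^+$ by (1). By Lemma~\ref{lem:FM} and \eqref{eq:nef} it satisfies $1=(v,f)\geq v^2\geq2$, which is absurd.

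Conversely, assume (1) and (2). The moduli space is nonempty, and its stable locus is dense by Lemma~\ref{lem:local}. This locus is open in $M_v(\tau)$, so $M_v(\sigma)$ is irreducible and $\pi$ is birational. By Theorem~\ref{thm:CB}, $M_v(\sigma)$ is reduced and normal. The Bayer--Macr\`i class of $\sigma$ on $M_v(\tau)$ is a nonzero multiple of $\ell\in v^\perp\otimes\RR$. It is nef, and vanishes exactly on the curves contracted by $\pi$ \cite[Theorem~4.1]{BM14a}. It is big because $\ell^2>0$, hence semiample \cite[Theorem~3.9.1]{BCHM}. By the rigidity lemma, the morphism it defines is $\pi$.
\end{proof}

\begin{lemma}\label{lem:Lnum}
For a stable triple, $L=L_\sigma(v)$ has signature $(1,\operatorname{rk}L-1)$ and is the saturation of the span of $v$ and
\[ \Delta=\{a\in P_\sigma\mid a^2\geq-2,\ 0\leq(a,v)\leq v^2/2\}. \]
\end{lemma}
\begin{proof}
The space $L\otimes\RR$ contains $v$ and a negative definite hyperplane, which gives the signature. The Jordan--H\"older factors of an object of class $v$, counted with multiplicity, have non-negative pairings with $v$ that add up to $v^2$. So all but at most one of them have class in $\Delta$.

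Conversely, let $0\neq a\in\Delta$. If $(a,v)>0$, then $a\in R^+$ by Proposition~\ref{prop:stable}(1). If $(a,v)=0$, we may assume $a\in R^+$ after changing its sign. Now $(v-a)^2\geq a^2\geq-2$ and $(v-a,v)>0$, so $v-a\in R^+$ as well. Take objects of $\cA$ of classes $a$ and $v-a$. Their direct sum has class $v$, so $a\in L$.
\end{proof}

The set $\Delta$ is the one used in \cite[Section~12]{BM14b} to describe Mori cones of smooth moduli spaces.

\subsection{Reduction to stable triples}

The next result is a global counterpart of Crawley-Boevey's decomposition of quiver varieties \cite{CB02}.

\begin{prop}\label{prop:reduction}
Let $X$ and $u$ be as in Theorem~A.2. If $u^2>0$, then $(S,u,\sigma)$ is a stable triple and $X\cong M_u(\sigma)$. Otherwise $u=nf$ with $f$ primitive and isotropic, and $X\cong\Sym^n\bar S$ for a projective contraction $\bar S$ of the K3 surface $S'=M_f(\tau)$, where $\tau$ is a generic perturbation.
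\end{prop}
\begin{proof}
By Theorem~\ref{thm:CB}(1), $X$ is normal. There are finitely many strata, and rigid stable objects are determined by their classes. So the points of a dense open subset of $X$ have the form $F\oplus R$, where $R$ is a fixed sum of rigid stable objects and $F$ is a sum of non-rigid stable objects with $v(F)=u$. We have $F\neq0$ because $\dim X>0$, and $u^2\geq0$ by \eqref{eq:nef}.

Suppose that $u^2>0$ and that $M_u(\sigma)$ has no stable point. By \eqref{eq:nef}, Lemma~\ref{lem:local} applies to $F$ and gives a summand of isotropic class $f$ with $(u,f)=1$. Again by \eqref{eq:nef}, $f$ pairs non-negatively with all objects of $\cA$. So some stable summand $E$ of $F$ has $(v(E),f)=1$, whereas all Jordan--H\"older factors of objects of class $f$ are orthogonal to $f$. This contradicts Lemma~\ref{lem:FM}. Hence $(S,u,\sigma)$ is stable and $M_u(\sigma)$ is an irreducible variety. Adding $R$ defines a proper injective morphism $M_u(\sigma)\to M_v(\sigma)$. Its image is irreducible and contains a dense subset of $X$, so it equals $X$. By Zariski's main theorem, $M_u(\sigma)\cong X$.

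Suppose that $u^2=0$. The classes of the stable summands of $F$ are isotropic and pairwise orthogonal by \eqref{eq:nef}. They are proportional by \eqref{eq:hodge} and primitive by Theorem~\ref{thm:generic}(1), so they all equal one class $f$. The surface $S'$ maps birationally onto a component $\bar S$ of $M_f(\sigma)_{\operatorname{red}}$, which is normal. Thus $\bar S$ is obtained by contracting ADE configurations of curves, and it is projective. The morphism $\Sym^n\bar S\to M_v(\sigma)$ sending $(F_j)$ to $\bigoplus F_j\oplus R$ is finite and generically injective. Its image is $X$, as before, so it is an isomorphism onto $X$.
\end{proof}

\subsection{The second cohomology}

Let $(S,v,\sigma)$ be a stable triple, and fix a generic perturbation $\tau$. Put $X=M_v(\sigma)$, $Y=M_v(\tau)$ and $L=L_\sigma(v)$. The description of the strata of codimension two in the next proof is due to Bellamy and Schedler \cite{BS21}; see \cite{BCS22} for related results on line bundles on quiver varieties.

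\begin{prop}\label{prop:H2}
The contraction $\pi\colon Y\to X$ identifies $\oH^2(X,\ZZ)$ with $L^\perp\subset v^\perp$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:primitive}, both are primitive sublattices of $v^\perp$ whose orthogonal complements are negative definite and algebraic. So it suffices to compare their algebraic classes.

Let $q\colon\fX\to X$ be the moduli stack, and let $a\in v^\perp$ be algebraic. At a polystable object $F=\bigoplus E_i^{\oplus n_i}$, the stabiliser acts on the fibre of $\cL_a$ through the character $\chi_a=\prod\det_i^{(a,v_i)}$, up to an overall sign in the exponents. Let $V\subset X$ be the set where $\chi_a$ is trivial. It contains the stable locus. It is open, because the classes of the stable summands of nearby objects are integral combinations of the $v_i$. By \cite[Theorem~10.3]{Alp13}, the restriction of $\cL_a$ to $q^{-1}(V)$ descends to $V$. Note that $a\in L^\perp$ if and only if $V=X$. In particular, $a\in L^\perp$ implies $a\in\pi^*\oH^2(X,\ZZ)$.

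Conversely, suppose that $a\in\pi^*\oH^2(X,\ZZ)$. By the exponential sequence, there is a line bundle $\cM$ on $X$ with $\cL_a\cong\pi^*\cM$ on $Y$.

\begin{claim}
The set $V$ contains every stratum of codimension two.
\end{claim}

Let $F$ lie in such a stratum, so that $p(n)=1+\sum g_i$. Decomposing $n$ into coordinate vectors, Theorem~\ref{thm:CB}(2) gives $p(n)>\sum n_ig_i$. Hence $n_i=1$ at every vertex carrying a loop. Such loops affect neither the moment map nor the subrepresentations. Deleting them, we obtain a quiver $Q^\circ$ for which $p(n)=1$ and $\mu^{-1}(0)$ still contains a simple representation. By Theorem~\ref{thm:CB}(2), $Q^\circ$ is extended Dynkin and $n=\delta$.

Let $\theta$ be the King parameter corresponding to $\tau$. Choose a generic $\theta'$ so close to $\theta$ that $\theta'$-stable representations are $\theta$-semistable. The fine moduli space of $\theta'$-stable representations for $(Q^\circ,\delta)$ is the minimal resolution of a Kleinian singularity. By the McKay correspondence, a character of $G/\CC^*$ whose line bundle has degree zero on all exceptional curves is trivial \cite{Kro89}.

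Each exceptional curve $C$ carries a family of nilpotent representations. Setting the deleted loops equal to zero, we get a morphism $C\to q^{-1}([F])$ whose image consists of $\tau$-semistable objects. Since $\cL_a\cong\pi^*\cM$ on $Y$, the pullback of $\cL_a$ to $C$ has degree zero. On $q^{-1}([F])$ a line bundle is determined by its character at the closed point, again by \cite[Theorem~10.3]{Alp13}. So this pullback is the line bundle of $\chi_a$. Hence $\chi_a$ is trivial, which proves the claim.

\smallskip
The descent of $\cL_a$ to $V$ agrees with $\cM$ on the stable locus. It therefore agrees with $\cM$ on $V$, because $X$ is normal and all other strata have codimension at least two. By the claim and Theorem~\ref{thm:CB}(2), the complement of $q^{-1}(V)$ has codimension at least two in $\fX$, and $\fX$ is Cohen--Macaulay. Hence $\cL_a\cong q^*\cM$ on all of $\fX$. All the characters $\chi_a$ are then trivial, and $a\in L^\perp$.
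\end{proof}

\section{The locally trivial monodromy group}\label{sec:main}

We now combine Theorem~C with Proposition~\ref{prop:H2}. We compute the parallel transport operators in Section~\ref{sec:results}, classify the deformation types in Section~\ref{sec:classes}, and compare with the most singular locus in Section~\ref{sec:examples}.

\subsection{The main results}\label{sec:results}

For $j=1,2$, let $(S_j,v_j,\sigma_j)$ be a stable triple with a generic perturbation $\tau_j$. Write $v_j=m_jw_j$ with $w_j$ primitive and $w_j^2=2k_j$. Put $X_j=M_{v_j}(\sigma_j)$, $Y_j=M_{v_j}(\tau_j)$ and $L_j=L_{\sigma_j}(v_j)$, so that $\oH^2(X_j)=L_j^\perp$ and $\oH^2(Y_j)=v_j^\perp$. We call an isometry $L_1^\perp\to L_2^\perp$ or $v_1^\perp\to v_2^\perp$ \emph{extendable} if it preserves the orientations and extends to an isometry $\tH(S_1,\ZZ)\to\tH(S_2,\ZZ)$ sending $v_1$ to $\pm v_2$.

The generic case is a reformulation of the results of Markman and of \cite{OPR}.

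\begin{lemma}\label{lem:genericPT}
The set $\PT(Y_1,Y_2)$ consists of the extendable isometries $v_1^\perp\to v_2^\perp$.
\end{lemma}
\begin{proof}
Comparing discriminants and dimensions, both sets are empty unless $(m_1,k_1)=(m_2,k_2)$, so assume this equality. For $m_j=1$ the statement is \cite[Theorem~9.8]{Mar11}, as Markman's lattice is here the Mukai lattice (see \cite[Section~3]{BM14b}).

Let $m_j>1$. A locally trivial family restricts to a smooth family of most singular loci \cite[Section~4.2]{OPR}. By \eqref{eq:lambda} and the primitive case, every element of $\PT(Y_1,Y_2)$ is therefore extendable. The set $\PT(Y_1,Y_2)$ is nonempty by Theorem~\ref{thm:generic}(2), and it is a torsor under $\sfW(v_1^\perp)$ by \cite[Theorem~A.1]{OPR}. Any two extendable isometries differ by an element of $\sfW(v_1^\perp)$, so the two sets coincide.
\end{proof}

\begin{thm}\label{thm:main}
The set $\PT(X_1,X_2)$ consists of the extendable isometries $L_1^\perp\to L_2^\perp$. In particular, for every stable triple,
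\[ \Monlt(M_v(\sigma))=\sfW(L_\sigma(v),v). \]
\end{thm}
\begin{proof}
The space $L_j^\perp\otimes\RR$ contains a positive three-space, so orientations can be tested on it. By Lemma~\ref{lem:genericPT}, we must show that an isomorphism $g\colon L_1^\perp\to L_2^\perp$ lies in $\PT(X_1,X_2)$ if and only if it extends to an element of $\PT(Y_1,Y_2)$.

If neither $(m_j,k_j)$ is $(2,1)$, the $Y_j\to X_j$ are terminalisations and this is Theorem~C. If exactly one is $(2,1)$, the terminalisations have second Betti numbers $23$ and $24$, and both sets are empty by Theorem~C.

Suppose that both are $(2,1)$, and let $\widetilde Y_j\to Y_j$ be the symplectic resolutions. They are terminalisations of both $Y_j$ and $X_j$. If $g$ extends to $\PT(Y_1,Y_2)$, two applications of Theorem~C show that it extends to $\PT(\widetilde Y_1,\widetilde Y_2)$ and hence lies in $\PT(X_1,X_2)$.

Conversely, let $g\in\PT(X_1,X_2)$, and extend it to $G\in\PT(\widetilde Y_1,\widetilde Y_2)$. The lattice $\oH^2(\widetilde Y_j)$ is even with discriminant group $\ZZ/3\ZZ$ \cite{Rap08}. Since $v_j^\perp$ has discriminant $2$, its orthogonal complement is generated by a class $\Sigma_j$ of square $-6$ and divisibility $3$. Choose the sign of $\Sigma'=\pm G(\Sigma_1)$ so that
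\[ d=(\Sigma_2-\Sigma')/3 \]
is integral. Both $\Sigma_2$ and $\Sigma'$ lie in the negative definite complement of $L_2^\perp$, so $0\geq d^2\geq-24/9$. Hence $d=0$ or $d^2=-2$. In the second case $(\Sigma_2,\Sigma')=3$, and the reflection $R_d$ sends $\Sigma'$ to $\Sigma'+3d=\Sigma_2$. This reflection is trivial on $L_2^\perp$, and it is a monodromy operator because $\Mon^2(\widetilde Y_2)=\Or^+(\oH^2(\widetilde Y_2))$ \cite[Theorem~5.4]{Ono22}. Replacing $G$ by $R_d\circ G$ if necessary, we may assume that $G(\Sigma_1)=\pm\Sigma_2$. Then $G(v_1^\perp)=v_2^\perp$, and the restriction of $G$ lies in $\PT(Y_1,Y_2)$ by Theorem~C.
\end{proof}

This proves Theorem~A.1. Together with Proposition~\ref{prop:reduction}, the next result proves Theorem~A.2.

\begin{prop}\label{prop:sym}
Let $S'\to\bar S$ be a contraction of a projective K3 surface, with contracted lattice $K$, and let $n\geq1$. Then $\oH^2(\Sym^n\bar S,\ZZ)=K^\perp$, and $\Monlt(\Sym^n\bar S)$ consists of the elements of $\Or^+(K^\perp)$ that extend to isometries of $\oH^2(S')$.
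\end{prop}
\begin{proof}
For $n=1$, use Theorem~C and $\Mon^2(S')=\Or^+(\oH^2(S'))$. For $n\geq2$, the Hilbert scheme $S'^{[n]}$ is a terminalisation of $\Sym^n\bar S$. Its lattice is $\oH^2(S')\oplus\ZZ e$ with $e^2=2-2n$, and the contracted lattice is $K\oplus\ZZ e$. This gives the second cohomology. Since $\Or^+(\oH^2(S'))\subset\Mon^2(S'^{[n]})$, Theorem~C gives one inclusion.

For the other, let $G$ be an isometry preserving $K\oplus\ZZ e$. As $G(e)$ has divisibility $2n-2$, we have $G(e)=ce+(2n-2)x$ with $c\in\ZZ$ and $x\in K$. Taking squares gives $1=c^2-(2n-2)x^2$. Since $K$ is even and negative definite, $x=0$. So $G$ preserves $\oH^2(S')$, and we conclude by Theorem~C.
\end{proof}

\subsection{Locally trivial deformation classes}\label{sec:classes}

\begin{lemma}\label{lem:realise}
Let $L\subset\widetilde\Lambda$ be primitive of signature $(1,\operatorname{rk}L-1)$, and let $v\in L$ with $v^2>0$. Suppose that no isotropic $f\in L$ has $(f,v)=1$. Let $p\subset L^\perp\otimes\RR$ be a rational oriented positive plane. Then there are a stable triple $(S,v,\sigma)$ and an identification $\tH(S,\ZZ)=\widetilde\Lambda$ such that $S$ has period $p$ and $P_\sigma=L$.
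\end{lemma}
\begin{proof}
The lattice $\widetilde\Lambda\cap p^\perp$ has signature $(2,20)$, and its discriminant group is generated by two elements. So it has a hyperbolic plane as a direct summand \cite[Corollary~1.13.5]{Nik79}. The surjectivity of the period map for K3 surfaces gives $S$, which is projective because it has Picard rank $20$.

Choose $\ell$ of positive square in $(L^\perp\cap p^\perp)\otimes\RR$, orthogonal to no nonzero vector of $L^\perp\cap p^\perp$. The algebraic classes orthogonal to $\ell$ are then exactly those of $L$. The hyperplanes $s^\perp$, for the $(-2)$-classes $s\in L$, are locally finite in the positive cone of $L\otimes\RR$. So there is $x\in L\otimes\RR$, close to $v$, which lies on none of them and is strictly separated from $v$ by none of them. For one choice of sign, $(x\pm i\ell,-)$ is the central charge of some $\sigma\in\Stab^\dagger(S)$, and $P_\sigma=L$.

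If $a\in R^+$, then $(x,a)>0$. This implies $(v,a)\geq0$: by the choice of $x$ if $a^2=-2$, and because $x$ and $v$ lie in the same component of the positive cone if $a^2\geq0$. By Proposition~\ref{prop:stable}, the triple is stable.
\end{proof}

\begin{proof}[Proof of Theorem~B]
The pair attached to a stable triple is admissible, by Proposition~\ref{prop:stable} and Lemma~\ref{lem:Lnum}. Every admissible pair occurs, by Lemmas~\ref{lem:realise} and~\ref{lem:Lnum}. By Theorem~\ref{thm:main}, deformation equivalent moduli spaces have isometric pairs. Conversely, if an isometry $\tilde g$ of Mukai lattices sends $(L_1,v_1)$ to $(L_2,v_2)$, then one of $\pm\tilde g|_{L_1^\perp}$ preserves the orientations, and it is a parallel transport operator by Theorem~\ref{thm:main}.

For the last assertion, let $Y$ be locally trivially deformation equivalent to a generic moduli space with non-primitive vector $v$, and let $Y\to X$ be a contraction. Identify $\oH^2(Y)$ with $v^\perp\subset\widetilde\Lambda$ by parallel transport. Let $L$ be the orthogonal complement of $\Lambda=\oH^2(X)$ in $\widetilde\Lambda$. We use the notation of Section~\ref{sec:contraction}, with $X_1=X$ and $Y_1$ a terminalisation of $Y$, and we choose a rational plane $p\in U$.

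As $v$ is not primitive, Lemma~\ref{lem:realise} applies and gives a stable triple $(S,v,\sigma)$. Let $\tau$ be a generic perturbation. By Lemma~\ref{lem:genericPT}, one of $\pm\id_{v^\perp}$ lies in $\PT(M_v(\tau),Y)$. By Theorem~C it extends to a marking of a terminalisation of $M_v(\tau)$, which defines a point of $\fM$ with period $p$. By Proposition~\ref{prop:stable}, $M_v(\sigma)$ has an ample class proportional to the vector $\ell\in\Lambda_\RR$ chosen in Lemma~\ref{lem:realise}, and $\Lambda\cap p^\perp\cap\ell^\perp=0$. By Lemma~\ref{lem:limit}, $M_v(\sigma)$ defines a point of the connected space $\fN$. So it is locally trivially deformation equivalent to $X$.
\end{proof}

\subsection{Comparison with the most singular locus}\label{sec:examples}

For generic $H$, the embedding $M_w(S,H)\to M_{mw}(S,H)$ induces an isomorphism of monodromy groups \cite[Theorem~B.2]{OPR}. The following corollary says exactly how far this extends.

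\begin{cor}\label{cor:diagonal}
Let $(S,v,\sigma)$ be a stable triple and $d\geq2$. Then $(S,dv,\sigma)$ is a stable triple. Let $i\colon M_v(\sigma)\to M_{dv}(\sigma)$ be the map $E\mapsto E^{\oplus d}$. Then $i^*$ is an isomorphism on rational second cohomology if and only if $L_\sigma(v)=L_\sigma(dv)$. In that case conjugation by $i^*$ is an isomorphism
\[ \Monlt(M_{dv}(\sigma))\stackrel{\sim}{\longrightarrow}\Monlt(M_v(\sigma)). \]
\end{cor}
\begin{proof}
The conditions of Proposition~\ref{prop:stable} pass from $v$ to $dv$, and clearly $L_\sigma(v)\subset L_\sigma(dv)$. Use the same perturbation $\tau$ for both classes. By \eqref{eq:lambda} and Proposition~\ref{prop:H2}, $i^*$ is $d$ times the inclusion $L_\sigma(dv)^\perp\subset L_\sigma(v)^\perp$. Finally, $\sfW(L,v)=\sfW(L,dv)$.
\end{proof}

\begin{example}\label{ex:rank2}
Let $k$ be an odd prime. Let $S$ be a K3 surface with $\NS(S)=\ZZ H\oplus\ZZ D$, where $H$ is ample, $H^2=2$, $H\cdot D=0$ and $D^2=-2k$. Put $w=(1,0,-k)$, $v=2w$ and $X=M_v(S,H)$.

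By \eqref{eq:gieseker}, $P_\sigma=\ZZ w\oplus\ZZ D$, and the conditions of Proposition~\ref{prop:stable} hold. The classes $w\pm D$ lie in $\Delta$, so $L=P_\sigma$ and
\[ \oH^2(X,\ZZ)\cong U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle2k\rangle\oplus\langle-2k\rangle, \]
where $U$ now denotes the hyperbolic plane. The map $\Or^+(\oH^2(X,\ZZ))\to\Or(A_L)$ is surjective \cite[Theorem~1.14.2]{Nik79}. The $2$-part of $A_L$ has no nontrivial isometry, and its $k$-part is a hyperbolic plane over $\mathbb F_k$. So $\Or(A_L)$ is dihedral of order $2(k-1)$. The isometries of $L$ sending $v$ to $\pm v$ are the sign changes of $w$ and $D$, and they give a Klein four-subgroup of $\Or(A_L)$. Therefore
\[ [\Or^+(\oH^2(X,\ZZ)):\Monlt(X)]=\frac{k-1}{2}, \]
and $\Monlt(X)$ is not a normal subgroup when $k\geq7$. For a generic polarisation and the same $v$, the index is $1$.

The strictly semistable locus of $X$ is the disjoint union of $\Sym^2M_w(S,H)$ and $M_{w+D}(S,H)\times M_{w-D}(S,H)\cong S\times S$. So the most singular locus is still $M_w(S,H)=S^{[k+1]}$. However, the monodromy operators induced on it by locally trivial deformations of $X$ preserve $L^\perp\subset w^\perp$, and hence the line spanned by $D$. They generate a subgroup of infinite index in $\Mon^2(S^{[k+1]})$.
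\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[AHH23]{AHH23} J.~Alper, D.~Halpern-Leistner, J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem[AS18]{AS18} E.~Arbarello, G.~Sacc\`a, \emph{Singularities of moduli spaces of sheaves on K3 surfaces and Nakajima quiver varieties}, Adv. Math. \textbf{329} (2018).

\bibitem[AS23]{AS23} E.~Arbarello, G.~Sacc\`a, \emph{Singularities of Bridgeland moduli spaces for K3 categories: an update}, arXiv:2307.07789.

\bibitem[BL21]{BL21} B.~Bakker, C.~Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[BL22]{BL22} B.~Bakker, C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022).

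\bibitem[BM14a]{BM14a} A.~Bayer, E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[BM14b]{BM14b} A.~Bayer, E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem[BCS22]{BCS22} G.~Bellamy, A.~Craw, T.~Schedler, \emph{Birational geometry of quiver varieties and other GIT quotients}, arXiv:2212.09623.

\bibitem[BS21]{BS21} G.~Bellamy, T.~Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. \textbf{27} (2021).

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Bri08]{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

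\bibitem[Bue25]{Bue25} L.~Buelli, \emph{Locally trivial monodromy of moduli spaces of sheaves on Abelian surfaces}, arXiv:2510.23193.

\bibitem[CH24]{CH24} B.~Claudon, A.~H\"oring, \emph{Projectivity criteria for K\"ahler morphisms}, arXiv:2404.13927.

\bibitem[CB01]{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001).

\bibitem[CB02]{CB02} W.~Crawley-Boevey, \emph{Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compositio Math. \textbf{130} (2002).

\bibitem[CB03]{CB03} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003).

\bibitem[DHP24]{DHP24} O.~Das, C.~Hacon, M.~P\u{a}un, \emph{On the $4$-dimensional minimal model program for K\"ahler varieties}, Adv. Math. \textbf{443} (2024).

\bibitem[Dav21]{Dav21} B.~Davison, \emph{Purity and 2-Calabi--Yau categories}, arXiv:2106.07692.

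\bibitem[DP04]{DP04} J.-P.~Demailly, M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004).

\bibitem[DO26]{DO26} F.~A.~Denisi, C.~Onorati, \emph{On automorphisms of symplectic varieties acting trivially on the second cohomology group}, arXiv:2611.24717.

\bibitem[Fuj22]{Fuj22} O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[HX26]{HX26} C.~Hacon, L.~Xie, \emph{On the K\"ahler MMP and the transcendental base-point-free theorem}, arXiv:2607.24986.

\bibitem[KLS06]{KLS06} D.~Kaledin, M.~Lehn, C.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006).

\bibitem[Kro89]{Kro89} P.~Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989).

\bibitem[LMP24]{LMP24} C.~Lehn, G.~Mongardi, G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. \textbf{30} (2024).

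\bibitem[Mar10]{Mar10} E.~Markman, \emph{Integral constraints on the monodromy group of the hyperK\"ahler resolution of a symmetric product of a K3 surface}, Internat. J. Math. \textbf{21} (2010).

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8} (2011).

\bibitem[MZ16]{MZ16} C.~Meachan, Z.~Zhang, \emph{Birational geometry of singular moduli spaces of O'Grady type}, Adv. Math. \textbf{296} (2016).

\bibitem[Nik79]{Nik79} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979).

\bibitem[Ono22]{Ono22} C.~Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{31} (2022).

\bibitem[OPR23]{OPR} C.~Onorati, A.~Perego, A.~Rapagnetta, \emph{Locally trivial monodromy of moduli spaces of sheaves on K3 surfaces}, arXiv:2309.10397.

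\bibitem[PR23]{PR23} A.~Perego, A.~Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. \textbf{10} (2023).

\bibitem[PR24]{PR24} A.~Perego, A.~Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, Adv. Math. \textbf{440} (2024).

\bibitem[Rap08]{Rap08} A.~Rapagnetta, \emph{On the Beauville form of the known irreducible symplectic varieties}, Math. Ann. \textbf{340} (2008).

\bibitem[Sac23]{Sac23} G.~Sacc\`a, \emph{Moduli spaces on Kuznetsov components are irreducible symplectic varieties}, arXiv:2304.02609.

\bibitem[Tak03]{Tak03} S.~Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. \textbf{14} (2003).

\bibitem[Tod08]{Tod08} Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. \textbf{217} (2008).

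\end{thebibliography}

\end{document}
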